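\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\head}[1]{\medskip\noindent{\bf\boldmath #1 }\nopagebreak[4]}
\newcommand{\qed}{\nopagebreak[4]\hfill\rule{2mm}{2.5mm}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\bf Exact dynamics on the postcritical set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a self-map of a finite set $X\subset\PP(\Qbar)$ with $|X|\ge 3$.
We show that $F$ extends to a rigid rational map whose postcritical set
consists of $X$ and at most $\max(0,|F(X)|-4)$ other points.
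This answers a question of DeMarco, Koch and McMullen whenever $F$ takes
at most four values, and in particular whenever $|X|=4$.
In each larger cardinality, we show that the answer is positive for a
dense set of configurations $X$.
The main tools are a version of Belyi's theorem with rotational symmetry
and a family of Latt\`es maps of degree nine.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a nonconstant rational map $f$ on $\PP=\PP(\C)$, we write $C(f)$ for
its critical points and $V(f)=f(C(f))$ for its critical values.
When $\deg(f)\ge 2$, the forward orbit
\[
  P(f)=V(f)\cup f(V(f))\cup f(f(V(f)))\cup\cdots
\]
is called the {\em postcritical set}, and $f$ is {\em postcritically finite}
when this orbit is finite.

DeMarco, Koch and McMullen proved that each finite set $X\subset\PP(\Qbar)$
with $|X|\ge2$ is the postcritical set of a rigid rational map
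\cite[Thm.~1.1]{DKM}. (Rigidity is recalled in \S\ref{sec:univ}.)
Their map sends $X$ into a set of three points, and one does not get to
choose which point goes where. They asked whether $f|X$ can be an arbitrary
given map $F:X\to X$ \cite[Question~1.2]{DKM}. They showed that it cannot
for $|X|=2$ and that it can for $|X|=3$, and they left the case $|X|=4$
open. Our main result is:

\begin{theorem}\label{thm:main}
Let $X\subset\PP(\Qbar)$ be a finite set with $|X|\ge3$, and let
$F:X\to X$ be any map. Then there is a rigid, postcritically finite
rational map $f$ such that
\[
  f|X=F,\qquad X\subset P(f)\qquad\text{and}\qquad
  |P(f)-X|\le\max(0,\,|F(X)|-4).
\]
\end{theorem}
The map we construct has $P(f)\subset C(f)$, so it is hyperbolic.

\begin{cor}\label{cor:four}
If $|F(X)|\le4$, then $F$ is realized by a rigid rational map with
$P(f)=X$. In particular this holds for every self-map of every
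four-point set $X\subset\PP(\Qbar)$.
\end{cor}
For instance, the corollary covers the identity map on $\{0,1,4,\infty\}$,
which is singled out as an open case in \cite{DKM}.

When $F$ takes five or more values, we do not know whether the extra points
in Theorem \ref{thm:main} can always be avoided, so the question of
\cite{DKM} is not settled in full. They can be avoided for a dense set of
configurations of each size.

\begin{theorem}\label{thm:dense}
Let $X\subset\PP(\C)$ be a finite set with $|X|\ge4$. Then there are sets
$X'\subset\PP(\Qbar)$ with $|X'|=|X|$, arbitrarily close to $X$, such that
{\em every} map $F:X'\to X'$ is realized by a rigid rational map with
$P(f)=X'$. Any four given algebraic points of $X$ can be kept in $X'$.
\end{theorem}
This strengthens the approximation theorem \cite[Thm.~1.3]{DKM}, in which
the perturbation of $X$ depends on $F$. The proof (\S\ref{sec:dense}) makes
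no use of iteration on Teichm\"uller space. On the other hand, unlike
\cite[Thm.~6.1]{DKM}, it does not prescribe local degrees.

Along the way we obtain a refinement of Belyi's theorem in which the value
at each point is chosen in advance:
\begin{quote}
{\em Let $Y\subset\PP(\C)$ consist of three or four points. Then any map
from a finite subset of $\PP(\Qbar)$ to $Y$ extends to a rational map whose
set of critical values is $Y$.}
\end{quote}
This is Theorem \ref{thm:four}; note that $Y$ need not be algebraic.
We first prove the same assertion for the set formed by $\infty$ and the
$p$th roots of unity, by a $p$-adic argument (\S\ref{sec:belyi}). For $p=3$
this set is a regular tetrahedron. In \S\ref{sec:four} we pass from the
tetrahedron to any other four points, using an identity of Bogomolov and Fu
\cite{BF} for torsion points on elliptic curves.
Theorem \ref{thm:main} is proved in \S\ref{sec:main}.

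\section{Universal sets}\label{sec:univ}

In this section we reduce the construction of postcritically finite maps to
an interpolation problem with no dynamics in it. All rational maps below are
nonconstant, and we will constantly use the chain rule in the form
\[
  V(g\circ h)=V(g)\cup g(V(h)).
\]

Call a finite nonempty set $U\subset\PP$ {\em universal} if, for every finite
set $X\subset\PP(\Qbar)$ and every map $F:X\to U$, there is a rational map
$h$ with
\[
  h|X=F,\qquad X\subset C(h)\qquad\text{and}\qquad V(h)=U.
\]

\begin{lemma}\label{lem:push}
If $U$ is universal and $g$ is a rational map with $V(g)\subset g(U)$, then
$g(U)$ is universal.
\end{lemma}

\head{Proof.}
Given $F:X\to g(U)$, write $F=g\circ F'$ with $F':X\to U$, and extend $F'$ to
a rational map $h$ as in the definition. Then $g\circ h$ extends $F$, it is
critical on $X$, and $V(g\circ h)=V(g)\cup g(U)=g(U)$.
\qed

\head{Rigidity.}
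As in \cite{DKM}, we call a postcritically finite map $f$ {\em rigid} when
the only nearby rational maps whose postcritical sets have cardinality
$|P(f)|$ are M\"obius conjugates of $f$. Thurston's theorem \cite{DH} shows
that $f$ is rigid unless it is a flexible Latt\`es map. Latt\`es maps have no
periodic critical points \cite{Mil}. If $P(f)$ is finite and contained in
$C(f)$, then each critical orbit lands on a cycle of critical points, so $f$
is both rigid and hyperbolic.

\begin{lemma}\label{lem:close}
Let $U$ be universal, let $H$ be a rational map, and suppose that
$Z=V(H)\cup H(U)$ lies in $\PP(\Qbar)$. Then every map $F:Z\to H(U)$ extends
to a rigid rational map $f$ with $P(f)=Z\subset C(f)$.
\end{lemma}

\head{Proof.}
Write $F=H\circ F'$ with $F':Z\to U$. Extend $F'$ to a rational map $h$ with
$Z\subset C(h)$ and $V(h)=U$, and set $f=H\circ h$. Then $f|Z=F$,
$Z\subset C(f)$ and $V(f)=Z$. Since $f(Z)\subset Z$, we get $P(f)=Z$.
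\qed

Taking $H$ to be the identity gives:

\begin{cor}\label{cor:close}
If $X\subset\PP(\Qbar)$ is universal, then every map $F:X\to X$ is realized by
a rigid rational map with $P(f)=X$.
\end{cor}

\head{Remarks and references.}
The factorization $f=H\circ h$ follows the plan of \cite[\S2]{DKM}, where $h$
is a Belyi polynomial. What is new here is control of the individual values
of $h$.

\section{Belyi's theorem with rotational symmetry}\label{sec:belyi}

In this section we produce universal sets of unbounded size. Fix an odd
prime $p$, let $\mu_p$ be the group of $p$th roots of unity, and let
\[
  \Pi_p=\mu_p\cup\{\infty\}.
\]

\begin{theorem}\label{thm:roots}
The set $\Pi_p$ is universal.
\end{theorem}

The idea is to extend $F:X\to\Pi_p$ to a rational map, and then to remove the
unwanted critical values by composing with maps of the form $z^aR(z^p)$,
which permute $\mu_p$ when $R(1)=1$ and $p\nmid a$. Most of the work takes
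place in the quotient coordinate $w=z^p$.

\head{Admissible maps.}
Choose an extension $v$ of the $p$-adic valuation to $\Qbar$, with $v(p)=1$.
A rational map is {\em admissible} if it has the form
\[
  \beta(w)=w^aR(w)^p,
\]
where $a$ is an integer prime to $p$, $R\in\Q(w)$, $R(1)=1$, and $R$ has no
zero or pole at any $x\in\Q^*$ with $p\nmid v(x)$. (The last condition will
only be needed in \S\ref{sec:dense}.)

An admissible map fixes $1$. It sends $\{0,\infty\}$ into itself, because its
orders at these two points are prime to $p$. Moreover
\begin{equation}\label{eq:val}
  v(\beta(x))\equiv a\,v(x)\pmod p
  \qquad\text{whenever $x$ and $\beta(x)$ lie in $\Q^*$.}
\end{equation}
From (\ref{eq:val}) and the formula
$\beta_1\circ\beta_2=w^{a_1a_2}\,(R_2^{a_1}\cdot(R_1\circ\beta_2))^p$,
we see that a composition of admissible maps is admissible.

A finite set $S\subset\PP$ is {\em collapsible} if some admissible map $\beta$
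satisfies
\[
  \beta(S)\cup V(\beta)\subset\{0,1,\infty\}.
\]
This property passes to subsets, and it is unaffected by adjoining $0$, $1$ or
$\infty$. By the chain rule we also have the following reduction principle:
\begin{quote}
$(*)$ {\em If $\beta$ is admissible and $\beta(S)\cup V(\beta)$ is
collapsible, then $S$ is collapsible.}
\end{quote}

\head{Rational points.}
We begin with subsets of $\Q$.

\begin{lemma}\label{lem:rat}
A finite set $S\subset\Q^*$ is collapsible provided $p\mid v(s)$ for all
$s\in S$.
\end{lemma}

\head{Proof.}
Suppose first that $S=\{s\}$; we may assume $s\ne1$.

If $v(s-1)>0$, write $s=1+pm/a$ with $a,m\in\Z$ and $p\nmid a$, and let
\[
  \beta(w)=w^a\left(\frac{w-s}{1-s}\right)^{pm},
  \qquad\text{so that}\qquad
  \frac{\beta'(w)}{\beta(w)}=\frac{as\,(w-1)}{w\,(w-s)}.
\]
This map is admissible, it sends $s$ to $0$ or $\infty$, and its critical
points lie in $\{0,1,s,\infty\}$. Thus $\{s\}$ is collapsible.

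If $v(s)=0$, we reduce to the previous case by applying $(*)$ to
$\beta(w)=w^{p-1}$.

If $v(s)<0$, we use
\[
  \beta(w)=w\left(\frac{w-s}{1-s}\right)^{p}.
\]
Here $\beta(s)=0$, and the only critical point other than $s$ and $\infty$ is
$c=s/(p+1)$. Since $v(c)=v(1-s)=v(s)$ and $v(c-s)=v(s)+1$, we have
\[
  v(\beta(c))=v(s)+p.
\]
By $(*)$ we may replace $s$ with the rational number $\beta(c)$. Because
$p\mid v(s)$, finitely many such steps lead to the case $v(s)=0$.

If $v(s)>0$, we reduce to the case $v(s)<0$ using $\beta(w)=1/w$.

For general $S$, choose an admissible map $\beta$ that collapses one point of
$S$. By (\ref{eq:val}), the set $\beta(S)-\{0,1,\infty\}$ again satisfies the
hypothesis of the lemma, and it is smaller than $S$. We conclude by induction
and $(*)$.
\qed

\head{Irrational points.}
For each integer $n\ge1$, consider the subgroup
\[
  W_n=\{\,p^{pi}u \;:\; i\in\Z,\ v(u-1)\ge n\,\}\subset\Qbar^*.
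\]
A subset of $\Qbar$ is {\em Galois invariant} if it is preserved by
$\operatorname{Gal}(\Qbar/\Q)$.

\begin{lemma}\label{lem:irr}
For each $k\ge0$ there is an integer $n_k\ge 1$ such that every finite, Galois
invariant set $S\subset W_{n_k}$ with $|S-\Q|\le k$ is collapsible.
\end{lemma}

\head{Proof.}
By Lemma \ref{lem:rat} we can take $n_0=1$. Let $k\ge1$, and suppose
$n=n_{k-1}$ has been found.

There is an integer $M\ge1$ such that
\begin{equation}\label{eq:M}
  y^M\in W_n\qquad\text{for all $y\in\Qbar^*$ with $[\Q(y):\Q]\le k$.}
\end{equation}
Indeed, $\Q_p$ has only finitely many extensions $K$ of degree at most $k$,
and for each of them $p^{p\Z}(1+p^n\mathcal{O}_K)$ has finite index in $K^*$.
Set
\[
  e=\max(n,v(pM)),\qquad N=e+k\qquad\text{and}\qquad n_k=e+2k.
\]

Let $S\subset W_{n_k}$ be as in the statement. Since $W_{n_k}\subset W_n$, we
may assume that $|S-\Q|=k$. Let $m\in\Q[w]$ be the monic polynomial of degree
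$k$ whose roots are the points of $S-\Q$. Then
\begin{equation}\label{eq:log}
  \frac{w\,m'(w)}{m(w)}=\sum_{m(s)=0}\frac1{1-s/w}.
\end{equation}

We first find a rational number at which (\ref{eq:log}) is $p$-adically large.
Choose $i$ so that the number $j$ of roots of $m$ with valuation $pi$ is
positive, and let $r=p^{pi}/(1-p^N)$. For each of these $j$ roots
$s=p^{pi}u$, we have $v(u-1)\ge N+k$, and hence
\[
  1-s/r=p^N+(1-u)(1-p^N)=p^N(1+\epsilon),\qquad v(\epsilon)\ge k.
\]
For each of the other roots we have $v(s/r)\ne0$, so $v(1-s/r)\le0$. It
follows that
\[
  p^N\,\frac{r\,m'(r)}{m(r)}=j+\epsilon',\qquad v(\epsilon')\ge k>v(j).
\]
Thus
\[
  b=-\frac{m(r)}{r\,m'(r)}
\]
is a well-defined, nonzero rational number, with $v(b)=N-v(j)\ge e$.

Since $v(b)\ge v(pM)$, there is an integer $a$ prime to $p$ with
$ab\in pM\Z$. The polynomial $m$ has no rational roots, so the map
\[
  \beta(w)=w^a\left(\frac{m(w)}{m(1)}\right)^{ab}
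\]
is admissible. Its logarithmic derivative is $a\,q(w)/(w\,m(w))$, where
\[
  q(w)=m(w)+b\,w\,m'(w).
\]
The polynomial $q$ has degree at most $k$, it has no root in common with
$w\,m(w)$, and it vanishes at the rational number $r$. Let $T$ consist of the
roots of $q$ together with $S\cap\Q$. Then $T$ is Galois invariant,
$|T-\Q|\le k-1$, and
\begin{equation}\label{eq:T}
  \beta(S)\cup V(\beta)\subset\beta(T)\cup\{0,\infty\}.
\end{equation}

We claim that $\beta(T)\subset W_n$. If $q(c)=0$, then the sum (\ref{eq:log})
takes the value $-1/b$ at $w=c$. So some root $s$ of $m$ satisfies
$v(1-s/c)\ge v(b)\ge n$. As $s\in W_n$, this gives $c\in W_n$, and therefore
$T\subset W_n$. For any $x\in T$, the number $y=m(x)/m(1)$ is nonzero and has
degree at most $k$. Hence $\beta(x)=x^ay^{ab}\in W_n$ by (\ref{eq:M}), as
claimed.

The set $\beta(T)$ is Galois invariant and has at most $k-1$ irrational
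points, so it is collapsible by induction. By (\ref{eq:T}) and $(*)$, so is
$S$.
\qed

\head{Interpolation.}
We now return to the coordinate $z$. For use in \S\ref{sec:dense}, we allow
$F$ to take values outside $\Pi_p$.

\begin{prop}\label{prop:interp}
Let $X\subset\PP(\Qbar)$ be finite, and let $F:X\to\PP(\Qbar)-\{p\}$ be any
map. Then there are rational maps $\phi$ and $h$ such that:
\begin{enumerate}
\item[\rm(i)] $\phi|X=F$ and $V(h\circ\phi)=\Pi_p$;
\item[\rm(ii)] each point of $\Pi_p$ is a fixed critical point of $h$; and
\item[\rm(iii)] $h(z)^p=\beta(z^p)$ for some admissible map $\beta$.
\end{enumerate}
\end{prop}

\head{Proof.}
We may assume that $X$ is nonempty and, after an algebraic change of
coordinates in the domain, that $\infty\notin X$. Let
$A(z)=\prod_{x\in X}(z-x)$, and let $B$ be the polynomial of degree less than
$|X|$ with $B(x)=1/(F(x)-p)$ for $x\in X$. (Here $1/\infty=0$.) The
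coefficients of $A$ and $B$ lie in a number field $K$. For each integer
$t\ge1$, let
\[
  A_t=A+p^tB\qquad\text{and}\qquad\phi_t=p+\frac{p^t}{A_t}.
\]
Then $\phi_t|X=F$.

The finite critical values of the monic polynomial $A_t$ are the roots of
\[
  \prod_{A_t'(z)=0}(y-A_t(z))\in K[y],
\]
where the product is taken with multiplicity. Let $D_t\in\Q[y]$ be the norm of
this polynomial from $K$ to $\Q$. It is monic, its degree $k$ is independent
of $t$, and its coefficients are fixed polynomials in $p^t$. So $D_t$ converges
$p$-adically as $t\to\infty$. The limit has nonzero constant term, because $A$
has simple roots. Consequently, for large $t$ the roots of $D_t$ are nonzero
and their valuations are bounded independently of $t$. We can therefore fix
$t$ so large that the Galois invariant set
\[
  S=\{p^p\}\cup\{\,(p+p^t/c)^p\;:\;D_t(c)=0\,\}
\]
lies in $W_{n_k}$. Let $\phi=\phi_t$. The map $z\mapsto\phi(z)^p$ has all its
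critical values in $S\cup\{0,\infty\}$.

By Lemma \ref{lem:irr}, some admissible map $\beta_1(w)=w^aR(w)^p$ collapses
$S$. Let $h_1(z)=z^aR(z^p)$. The map
\[
  z\mapsto h_1(\phi(z))^p=\beta_1(\phi(z)^p)
\]
is branched only over $\{0,1,\infty\}$, and therefore
\[
  V(h_1\circ\phi)\subset\mu_p\cup\{0,\infty\}.
\]
We also have $h_1(\zeta)=\zeta^a$ for $\zeta\in\mu_p$, and
$h_1(\infty)\in\{0,\infty\}$.

It remains to undo the permutation of $\mu_p$ and to eliminate the critical
value $0$. Choose $a'\ge2$ with $aa'\equiv-1\pmod p$, and let
\[
  h_2(z)=z^{a'},\qquad h_3(z)=\frac{z^p+p-1}{pz},
  \qquad h=h_3\circ h_2\circ h_1 .
\]
We have $h_3(\zeta)=1/\zeta$ on $\mu_p$, $h_3(0)=h_3(\infty)=\infty$, and
$h_3'(z)=(p-1)(z^p-1)/(pz^2)$. Thus $C(h_3)=V(h_3)=\Pi_p$. Since
$C(h_2)=V(h_2)=\{0,\infty\}$, statements (i) and (ii) follow. Statement (iii)
holds for each factor of $h$, with the admissible maps $\beta_1$, $w^{a'}$ and
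$w^{-1}((w+p-1)/p)^p$ respectively, so it holds for $h$.
\qed

\head{Proof of Theorem \ref{thm:roots}.}
Apply Proposition \ref{prop:interp} to a given map $F:X\to\Pi_p$. By (i) and
(ii), the map $h\circ\phi$ extends $F$, is critical on $X$, and has $\Pi_p$ as
its set of critical values.
\qed

\head{Remarks and references.}
Lemmas \ref{lem:rat} and \ref{lem:irr} are modeled on the two steps of Belyi's
proof \cite{Bel}, which is also the source of the maps $w^a(w-s)^b$. The
additional difficulty here is that the exponent $b$ must be divisible by $p$
while $a$ must not. The relation between $z^aR(z^p)$ and $w^aR(w)^p$ goes back
to Ritt \cite{Ritt}. Mochizuki \cite{Moc} and Scherr and Zieve \cite{SZ} refine
Belyi's theorem in a different way: they send one finite set into
$\{0,1,\infty\}$ and keep a second one out of it. They too begin by moving the
points to be collapsed far from the point to be protected.

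\section{Every set of four points is universal}\label{sec:four}

In this section we prove:

\begin{theorem}\label{thm:four}
Every set $Y\subset\PP(\C)$ with $|Y|=3$ or $4$ is universal.
\end{theorem}

By Lemma \ref{lem:push}, the main task is to map $\Pi_3$ onto any given four
points without branching anywhere else. Let $\HH$ be the upper halfplane, let
$E_\tau=\C/(\Z\oplus\Z\tau)$ for $\tau\in\HH$, and let $\wp$ be the Weierstrass
function of $E_\tau$. Let $\eta_\tau:E_\tau\to\PP$ be the affine function of
$\wp$ with $\eta_\tau(\tau/2)=0$ and $\eta_\tau(1/2)=1$. Its critical values are
\[
  \eta_\tau(E_\tau[2])=\{0,1,\infty,\lambda(\tau)\},
\]
where $\lambda$ is the classical modular function, which maps $\HH$ onto
$\C-\{0,1\}$.

\begin{prop}\label{prop:L}
There is a holomorphic family of rational maps $L_\tau$ of degree $9$,
$\tau\in\HH$, with the following properties.
\begin{enumerate}
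\item[\rm(i)] $L_\tau(\Pi_3)=V(L_\tau)=\{0,1,\infty,\lambda(\tau)\}$.
\item[\rm(ii)] If $\lambda(\tau)\in\Qbar$, then $L_\tau$ is defined over
$\Qbar$.
\item[\rm(iii)] If $y\notin V(L_{\tau_0})$, then the nine functions
$\tau\mapsto L_\tau(s)$, $s\in L_{\tau_0}^{-1}(y)$, are not all equal.
\end{enumerate}
\end{prop}

\head{Transversal quadruples.}
Let us say that $z_1,\ldots,z_4\in E_\tau[6]$ are {\em transversal} if the
points $3z_i$ are the four elements of $E_\tau[2]$, and the points $2z_i$
generate the four different subgroups of order $3$. In this case
$z_i\ne\pm z_j$ for $i\ne j$, and no $z_i$ lies in $E_\tau[2]$. Reducing
coefficients modulo $2$ and modulo $3$, one sees that
\begin{equation}\label{eq:quad}
  (z_1,z_2,z_3,z_4)=
  \left(\frac16,\ \frac\tau6,\ \frac{\tau+1}6,\ \frac{2\tau+4}6\right)
\end{equation}
is transversal. Let $\rho=e^{2\pi i/6}$.

\begin{lemma}\label{lem:cusp}
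Fix integers $k_i,l_i$ such that the points $z_i=(k_i\tau+l_i)/6$ are
transversal. Then there are affine maps $\alpha_\tau$ of $\C$ such that, as
$\operatorname{Im}\tau\to\infty$, the points $\alpha_\tau(\wp(z_i))$ converge
to four distinct points of $\PP$, one of which is $\infty$. For the quadruple
{\rm(\ref{eq:quad})}, the limits are $\infty,1,\rho,0$.
\end{lemma}

\head{Proof.}
Replacing $z_i$ with $-z_i$ where necessary, we may assume that
$0\le k_i\le3$. By transversality, exactly two of the $k_i$ are even and
exactly one is divisible by $3$. So after reordering,
\[
  (k_1,k_2,k_3,k_4)=(0,1,1,2)\quad\text{or}\quad(1,2,2,3).
\]
Let $t=e^{2\pi i\tau/6}$, $q=t^6$ and $u=e^{2\pi iz}$. By the $q$-expansion of
$\wp$ \cite[Thm.~I.6.2]{Sil}, the function
\[
  x(z)=\sum_{n\in\Z}\frac{q^nu}{(1-q^nu)^2}
\]
differs from $\wp(z)/(2\pi i)^2$ by a quantity depending only on $\tau$. At
$z=(k\tau+l)/6$, with $0\le k\le3$, we have $u=\rho^lt^k$ and
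\[
  x(z)=\frac u{(1-u)^2}+O(t^3)\qquad\text{as $t\to0$.}
\]
Thus $x(z_i)$ has a finite nonzero limit if $k_i=0$, it is asymptotic to
$\rho^{l_i}t^{k_i}$ if $k_i=1$ or $2$, and it is $O(t^3)$ if $k_i=3$. In both
cases above, the four numbers $x(z_i)/t^{k_2}$ converge to
\[
  \infty,\quad\rho^{l_2},\quad\rho^{l_3},\quad0.
\]
These limits are distinct, because $k_2=k_3$ and $z_2\ne z_3$.
\qed

\head{Proof of Proposition \ref{prop:L}.}
Let $z_i$ be the points (\ref{eq:quad}), and let $\chi(\tau)$ be the
cross-ratio of the four distinct numbers $\wp(z_i)$. For
$\gamma\in\operatorname{SL}_2(\Z)$, the standard isomorphism
$E_{\gamma\tau}\cong E_\tau$ carries (\ref{eq:quad}) to a transversal quadruple
whose coefficients $k_i,l_i$ depend only on $\gamma$. When
$\gamma\in\Gamma(6)$, this quadruple is (\ref{eq:quad}) itself. So $\chi$ is a
holomorphic function on $\HH/\Gamma(6)$, and by Lemma \ref{lem:cusp} it has a
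finite limit at every cusp. It is therefore constant, and equal to the
cross-ratio of $\infty,1,\rho,0$.

Since $0$, $1$ and $\rho$ form an equilateral triangle, the set
$\{\infty,1,\rho,0\}$ is M\"obius equivalent to $\Pi_3$. Hence we can order
$\Pi_3=\{\pi_1,\ldots,\pi_4\}$ so that, for each $\tau$, there is a unique
M\"obius transformation of $\wp$,
\[
  \xi_\tau:E_\tau\to\PP,\qquad\text{with}\qquad\xi_\tau(z_i)=\pi_i
  \quad(i=1,\ldots,4).
\]
Define $L_\tau$ by
\[
  L_\tau(\xi_\tau(z))=\eta_\tau(3z).
\]
This is a rational map of degree $9$, depending holomorphically on $\tau$.

The map $z\mapsto\eta_\tau(3z)$ is branched only over $\eta_\tau(E_\tau[2])$,
so the same is true of $L_\tau$. The former map is critical at $z_i$ and
$\xi_\tau$ is not, so each $\pi_i$ is a critical point of $L_\tau$. The values
$L_\tau(\pi_i)=\eta_\tau(3z_i)$ exhaust $\eta_\tau(E_\tau[2])$. This proves
(i). If $\lambda(\tau)$ is algebraic, then $E_\tau$ has the model
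$y^2=x(x-1)(x-\lambda(\tau))$ over $\Qbar$, with $\eta_\tau=x$. Its torsion
points are algebraic, so $\xi_\tau$ and $L_\tau$ are defined over $\Qbar$. This
proves (ii).

For (iii), consider $\theta(\tau)=\xi_\tau(0)$. It is the image of $\infty$
under the M\"obius transformation sending $\wp(z_i)$ to $\pi_i$, and it defines
a holomorphic map
\[
  \theta:\HH/\Gamma(6)\to\PP-\Pi_3 .
\]
The limits in Lemma \ref{lem:cusp} are distinct and one of them is $\infty$,
so at each cusp $\theta$ tends to a point of $\Pi_3$. Thus $\theta$ extends to
a nonconstant map on the compactified modular curve, and it follows that
$\theta(\HH)=\PP-\Pi_3$.

Now let $y\notin V(L_{\tau_0})$, and pick $s\in L_{\tau_0}^{-1}(y)$. By (i) we
have $s\notin\Pi_3$, so $s=\theta(\tau_1)$ for some $\tau_1$. Then
$L_{\tau_1}(s)=\eta_{\tau_1}(0)=\infty$. Being a critical value, $\infty$ has
fewer than nine preimages under $L_{\tau_1}$. Hence some other point
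$s'\in L_{\tau_0}^{-1}(y)$ satisfies $L_{\tau_1}(s')\ne L_{\tau_1}(s)$.
\qed

\head{Proof of Theorem \ref{thm:four}.}
By Lemma \ref{lem:push}, universality is invariant under M\"obius
transformations. If $|Y|=4$, we may therefore assume that
$Y=\{0,1,\infty,\lambda(\tau)\}$. Then $Y=L_\tau(\Pi_3)$ is universal by
Theorem \ref{thm:roots}, Proposition \ref{prop:L}(i) and Lemma \ref{lem:push}.
For $|Y|=3$, apply Lemma \ref{lem:push} to $U=\{0,\infty,1,-1\}$ and
$g(z)=z^2$.
\qed

\head{Remarks and references.}
The constancy of $\chi$ is due to Bogomolov and Fu, who classified the
quadruples of torsion points with constant cross-ratio; (\ref{eq:quad}) is case
(6) of \cite[Thm.~1]{BF}. Their classification also uses the leading terms of
the $q$-expansion. We have included a proof because the behavior at the cusps
is needed for (iii). In the language of Thurston's theory, part (i) says that
$L_\tau:(\PP,\Pi_3)\to(\PP,V(L_\tau))$ induces a constant pullback map on
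Teichm\"uller space, although it is bijective on the marked points. For other
maps with constant pullback, see \cite{BEKP}, \cite{Sae} and \cite{CW}.

\section{Universal sets are dense}\label{sec:dense}

In this section we prove Theorem \ref{thm:dense}. For $k\ge1$, let
\[
  \Omega_k=\{\,(s_1,\ldots,s_k)\in\Qbar^{\,k}\;:\;
  \Pi_3\cup\{s_1,\ldots,s_k\}\text{ is universal}\,\}.
\]

\begin{theorem}\label{thm:Omega}
The set $\Omega_k$ is dense in $\C^k$.
\end{theorem}

We will construct one point of $\Omega_k$, and then move it around by complex
multiplication. Throughout this section $p=3$, so $v$ is a $3$-adic valuation.

\begin{lemma}\label{lem:one}
There is a point $s\in\Omega_k$ such that $s_1^3,\ldots,s_k^3$ are nonzero
rational numbers, their classes in the $\mathbb{F}_3$-vector space
$\Q^*/(\Q^*)^3$ are linearly independent, and $v(s_j)\ne0$ for all $j$.
\end{lemma}

\head{Proof.}
Choose distinct primes $\ell_1,\ldots,\ell_k>3$, and let $c_j=(3\ell_j)^{1/3}$.
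Choose a prime $q\ge k+3$ and a surjective map
\[
  F:\Pi_q\to\Pi_3\cup\{c_1,\ldots,c_k\}.
\]
Let $\phi$, $h$ and $\beta(w)=w^aR(w)^3$ be given by Proposition
\ref{prop:interp}, and let $s_j=h(c_j)$. The map $h\circ\phi$ sends $\Pi_q$ onto
$\Pi_3\cup\{s_1,\ldots,s_k\}$, and it is branched only over $\Pi_3$. Since
$\Pi_q$ is universal, so is this image, by Lemma \ref{lem:push}.

As $v(3\ell_j)=1$, the definition of an admissible map gives
$R(3\ell_j)\in\Q^*$. The remaining assertions now follow from
\[
  s_j^3=(3\ell_j)^aR(3\ell_j)^3
\]
and the fact that $3\nmid a$.
\qed

\head{Complex multiplication.}
Let $\omega=e^{2\pi i/3}$, and let $E$ be the elliptic curve $y^2=x^3-1$. The
ring $\Z[\omega]$ acts on $E$ by $\omega\cdot(x,y)=(\omega x,y)$, and
$E\cong\C/\Z[\omega]$ as a $\Z[\omega]$-module. The function $x:E\to\PP$ is
branched over $x(E[2])=\Pi_3$. With $s$ as in Lemma \ref{lem:one}, choose points
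$Q_j=(s_j,t_j)\in E$.

\begin{lemma}\label{lem:indep}
The points $Q_1,\ldots,Q_k$ are linearly independent over $\Z[\omega]$.
\end{lemma}

\head{Proof.}
For $Q=(x,y)$ with $x\ne0$, the addition law gives
\[
  x((1-\omega)Q)=\omega^2\,\frac{4-x^3}{3x^2}.
\]
The right side has negative valuation if $v(x)>0$, and it has valuation
$v(x)-1$ if $v(x)<0$. Since $v(s_j)\ne0$, the points $(1-\omega)^nQ_j$,
$n\ge1$, are all distinct. So $Q_j$ is not a torsion point.

Each $t_j^2$ is rational, so the degree of $K=\Q(\omega,t_1,\ldots,t_k)$ is a
power of $2$. Taking norms, we see that the numbers $s_j^3$ remain independent
in $K^*/(K^*)^3$. By Kummer theory, for each $j$ there is an automorphism
$\sigma_j$ of $K(s_1,\ldots,s_k)$ over $K$ that multiplies $s_j$ by $\omega$
and fixes the other $s_i$. It sends $Q_j$ to $\omega Q_j$, fixes the other
$Q_i$, and commutes with $\Z[\omega]$. Applying $\sigma_j-1$ to a relation
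$\sum a_iQ_i=0$, we get $a_j(\omega-1)Q_j=0$, and hence $a_j=0$.
\qed

\head{Proof of Theorem \ref{thm:Omega}.}
Let $Q=(Q_1,\ldots,Q_k)\in E^k$. We first check that the subgroup
$2\Z[\omega]\cdot Q$ is dense in the torus $E^k$, by showing that only the
trivial character vanishes on it. Define $\psi:\C/\Z[\omega]\to\R/\Z$ by
$\psi(r+r'\omega)=r'$ for $r,r'\in\R$. The characters $\psi(z)=r'$ and
$\psi(\omega z)=r-r'$ form a basis for the character group of $E$. So every
character of $E^k$ has the form $\psi(\sum a_jz_j)$ with $a_j\in\Z[\omega]$. If
it vanishes at both $2Q$ and $2\omega Q$, then $\sum2a_jQ_j=0$, and all $a_j$
are zero by Lemma \ref{lem:indep}.

It follows that the points $\kappa Q$, with $\kappa\in1+2\Z[\omega]$, are dense
in $E^k$. Each such $\kappa$ is an unramified self-map of $E$ that fixes $E[2]$
pointwise. Hence the rational map $g_\kappa$ defined by
$g_\kappa(x(z))=x(\kappa z)$ satisfies
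\[
  V(g_\kappa)\subset\Pi_3=g_\kappa(\Pi_3).
\]
By Lemma \ref{lem:push}, the point $(x(\kappa Q_1),\ldots,x(\kappa Q_k))$ lies
in $\Omega_k$. These points are dense in $\C^k$.
\qed

\head{Proof of Theorem \ref{thm:dense}.}
Select four points of $X$, and perturb those that are not algebraic so that
they become algebraic. After an algebraic change of coordinates, we can write
\[
  X=\{0,1,\infty,\lambda(\tau),x_1,\ldots,x_k\},\qquad\lambda(\tau)\in\Qbar.
\]
If $k=0$, let $X'=X$, which is universal by Theorem \ref{thm:four}. Otherwise,
use Theorem \ref{thm:Omega} to choose $s\in\Omega_k$ with $L_\tau(s_j)$ as close
as we like to $x_j$ for each $j$, and let
\[
  X'=L_\tau(\Pi_3\cup\{s_1,\ldots,s_k\}).
\]
By Proposition \ref{prop:L} and Lemma \ref{lem:push}, the set $X'$ is algebraic
and universal, and it contains the four selected points. In either case
Corollary \ref{cor:close} completes the proof.
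\qed

\section{Prescribed dynamics without perturbation}\label{sec:main}

In this section we prove Theorem \ref{thm:main}. The remaining ingredient is
that every algebraic set is the image of a universal set under a map with few
additional critical values.

\begin{theorem}\label{thm:few}
Let $Y\subset\PP(\Qbar)$ have $k+4$ points, where $k\ge0$. Then there is a
universal set $U$, and a rational map $G$ defined over $\Qbar$, such that
\[
  G(U)=Y\qquad\text{and}\qquad|V(G)-Y|\le k.
\]
\end{theorem}

Lagrange interpolation on a universal set with $k+4$ points would give the
bound $k+1$. We will use the parameter $\tau$ to lower the degree of the
interpolating polynomial by one.

\head{Proof.}
If $k=0$, then $Y$ is universal by Theorem \ref{thm:four}, and we take $G$ to be
the identity. So assume $k\ge1$, and choose algebraic coordinates in which
\[
  Y=\{0,1,\infty,y_0,y_1,\ldots,y_k\},\qquad y_0=\lambda(\tau_0).
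\]

For $u=(u_0,\ldots,u_k)$ near $y=(y_0,\ldots,y_k)$, let $g_u$ be the polynomial
of degree at most $k+2$ with
\[
  g_u(0)=0,\qquad g_u(1)=1\qquad\text{and}\qquad g_u(u_j)=y_j
  \quad(0\le j\le k).
\]
Let $\Delta(u)$ be the coefficient of $z^{k+2}$ in $g_u$. It is holomorphic in
$u$, and $\Delta(y)=0$ since $g_y(z)=z$. If $u_j=y_j$ for all $j<k$, then
\[
  g_u(z)=z+(y_k-u_k)\frac{A(z)}{A(u_k)},\qquad\text{where}\quad
  A(z)=z(z-1)\prod_{j=0}^{k-1}(z-y_j).
\]
Thus $\partial\Delta/\partial u_k=-1/A(y_k)\ne0$ at $u=y$. By the implicit
function theorem, near $y$ the equation $\Delta(u)=0$ determines $u_k$ uniquely
in terms of $u_0,\ldots,u_{k-1}$.

Now choose $s^0\in\C^k$ with $L_{\tau_0}(s^0_j)=y_j$ for $1\le j\le k$. For
$(\tau,s)$ near $(\tau_0,s^0)$, let
\[
  u(\tau,s)=(\lambda(\tau),L_\tau(s_1),\ldots,L_\tau(s_k)).
\]
The function $\tau\mapsto\Delta(u(\tau,s^0))$ vanishes at $\tau_0$. We claim
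that $s^0$ can be chosen so that it does not vanish identically. To see this,
fix $s^0_1,\ldots,s^0_{k-1}$ and consider the nine choices for $s_k^0$. If the
function vanished identically for all of them, then by the uniqueness just
noted, the nine functions $L_\tau(s^0_k)$ would agree near $\tau_0$. They would
then agree on all of $\HH$, contrary to Proposition \ref{prop:L}(iii).

With $s^0$ chosen in this way, Rouch\'e's theorem shows that for every $s$
close enough to $s^0$, there is a $\tau$ near $\tau_0$ with
$\Delta(u(\tau,s))=0$. By Theorem \ref{thm:Omega} we can take $s\in\Omega_k$.
Set
\[
  U=\Pi_3\cup\{s_1,\ldots,s_k\},\qquad u=u(\tau,s)
  \qquad\text{and}\qquad G=g_u\circ L_\tau .
\]
Then $U$ is universal and $G(U)=Y$. The polynomial $g_u$ is nonconstant and has
degree at most $k+1$, so it has at most $k$ finite critical values. Since
$g_u(V(L_\tau))\subset Y$ and $\infty\in Y$, we get $|V(G)-Y|\le k$.

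Finally we arrange that $G$ is algebraic. The points of $U$ and $Y$ are
algebraic, so the two conditions $G(U)=Y$ and $|V(G)-Y|\le k$ cut out a
constructible set, defined over $\Qbar$, in the space of rational maps of
degree $\deg(G)$. We have shown that this set has a complex point. By the
Nullstellensatz it has a point over $\Qbar$.
\qed

\head{Proof of Theorem \ref{thm:main}.}
We may assume that $\infty\in X$. As in \cite[Lemma~2.2]{DKM}, there is a
polynomial $g\in\Qbar[z]$ with $V(g)=X$. Indeed, for $X=\{\infty,a\}$ we can
take $z^2+a$. In general we take $g_1(z)^2+a$, where $a\in X-\{\infty\}$ and,
by induction, $V(g_1)$ consists of $\infty$ and one square root of $x-a$ for
each $x\in X-\{\infty,a\}$.

By the Riemann--Hurwitz formula,
\[
  |g^{-1}(X)|=(|X|-2)\deg(g)+2\ge4.
\]
So we can choose a set $Y\subset g^{-1}(X)$ with
\[
  F(X)\subset g(Y)\qquad\text{and}\qquad|Y|=\max(4,|F(X)|).
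\]
Let $U$ and $G$ be given by Theorem \ref{thm:few}, and let $H=g\circ G$. Then
$F(X)\subset H(U)\subset X$. The set
\[
  Z=V(H)\cup H(U)=X\cup g(V(G))
\]
lies in $\PP(\Qbar)$, and since $g(Y)\subset X$, it satisfies
\[
  |Z-X|\le|V(G)-Y|\le\max(0,|F(X)|-4).
\]
Extend $F$ in any way to a map $Z\to H(U)$. Lemma \ref{lem:close} now provides a
rigid rational map $f$ with $f|X=F$ and $P(f)=Z\subset C(f)$.
\qed

Corollary \ref{cor:four} is the case in which $Z=X$. It uses only the case
$k=0$ of Theorem \ref{thm:few}, so it does not depend on \S\ref{sec:dense}.

\head{Five or more values.}
The proof above gives $P(f)=X$ whenever the set $Y$ is itself universal. A
positive answer to the question of \cite{DKM}, for all $|X|\ge3$, would
therefore follow if every finite set of five or more algebraic points were
universal. We have proved this only for a dense collection of such sets. To
treat all five-point sets by the method of \S\ref{sec:four}, one would need a
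family of rational maps, each sending one fixed universal set onto a five-point
set that contains its critical values, with both moduli of the image varying
freely. We know of no such family.

\end{document}
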